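# Monopoles with arbitrary masses on three-manifolds with hyperbolic ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. M. Sibner and R. J. Sibner constructed SU(2) monopoles of every positive mass and charge on $\mathbb H^3$. They conjectured an analogue on 3-manifolds with several hyperbolic ends, with a mass prescribed at each end. We prove this on every asymptotically hyperbolic 3-manifold, for all positive masses and all sufficiently large charges. For equal or nearly equal masses, every total charge greater than $b_2(M)$ occurs. Some restriction on the charge is necessary. When the masses are equal and the ends generate $H_2(M;\mathbb R)$, we determine exactly which charges occur.

## 1. Introduction

Let $M$ be the interior of a compact connected oriented 3-manifold $\bar M$ with nonempty boundary $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_N$. Assume that the metric is *asymptotically hyperbolic*: near $\Sigma$,
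$$g=x^{-2}(dx^2+h_x),$$
where $x$ is a boundary defining function and $h_x$ is a family of metrics on $\Sigma$, smooth up to $x=0$. Examples are $\mathbb H^3$ and all noncompact convex cocompact hyperbolic 3-manifolds. Put $b=b_2(M)$, so that $b\ge N-1$.

Give $\mathfrak{su}(2)$ the norm $|\xi|^2=-2\operatorname{tr}\xi^2$, and fix an orthonormal basis $T_1,T_2,T$ with $[T_1,T_2]=T$. A *monopole of mass* $m\in(0,\infty)^N$ is a smooth SU(2) configuration $(A,\Phi)$ with
$$F_A=*d_A\Phi,\qquad d_A\Phi\in L^2,\qquad |\Phi|\to m_j\ \text{ uniformly at }\Sigma_j .$$
Where $\Phi\ne0$ there are local gauges in which $\Phi=|\Phi|T$ and $A=aT+B$, with $B=B_1T_1+B_2T_2$. The *charge* $k\in\mathbb Z^N$ consists of the degrees $k_j=\frac1{4\pi}\int_{\Sigma_j\times\{x\}}da$, for small $x$ and the outward orientation. A monopole is *reducible* if $\Phi$ is a function times a parallel unit section, and *irreducible* otherwise.

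### Previous results

On $\mathbb H^3$, Atiyah [A] treated integral masses and Chakrabarti [C] found the charge one solutions. Sibner and Sibner [SS] obtained all positive masses and charges. For the descriptions of monopoles on $\mathbb H^3$ by spectral curves and rational maps, see [MS, JN].

On general manifolds with hyperbolic ends, Braam [Br] proved existence results through circle-invariant instantons on a compactification of $M\times S^1$. That method concerns integral masses.

For other types of end, see Floer [F] in the asymptotically Euclidean case. Oliveira [O] treats conical ends with $b_2=0$ and large mass. Wang and Kimura [WK] treat cylindrical ends with $b_1=b_2=0$ and large mass.

It is conjectured in [SS] that, "with some restrictions", a 3-manifold with $N$ hyperbolic ends carries a monopole with prescribed total charge and prescribed masses $m_1,\dots,m_N$. I know of no earlier resolution of this conjecture.

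### New results

**Theorem 1.** *For every $M$ and every $m\in(0,\infty)^N$ there is a number $K$ such that every $k\in\mathbb Z^N$ with $\min_jk_j\ge K$ is the charge of an irreducible monopole of mass $m$.*

**Theorem 2.** *For every $M$ there are $k^0\in\mathbb Z_{\ge1}^N$ with $\sum_jk_j^0=b+1$, and an open neighbourhood $\mathcal U$ of the ray $\{(\mu,\dots,\mu):\mu>0\}$, with the following property. If $m\in\mathcal U$ and $k_j\ge k_j^0$ for all $j$, there is an irreducible monopole of mass $m$ and charge $k$.*

Let $H$ be the harmonic function with boundary values $m_j$, and put $f_j=\frac1{4\pi}\int_{\Sigma_j\times\{x\}}*dH$.

**Theorem 3.** *A monopole of mass $m$ and charge $k$ either has $k_j>f_j$ for all $j$, or is reducible and has $k_j=f_j$ for all $j$.*

Equal masses give $f_j=0$, so we obtain the following.

**Corollary 4.** *Suppose that $b=N-1$, and let $\mu>0$. An irreducible monopole of mass $(\mu,\dots,\mu)$ and charge $k$ exists if and only if $k_j\ge1$ for all $j$.*

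The case $M=\mathbb H^3$ is the theorem of [SS], which we do not use. The corollary also covers all Schottky and quasi-Fuchsian manifolds, and every $M$ for which $\bar M$ embeds in $\mathbb R^3$. No novelty is claimed for $\mathbb H^3$ or for integral-mass cases contained in [Br].

Thus the conjecture holds for all sufficiently large total charges. It fails without a restriction: for equal masses, the total charges $1,\dots,N-1$ never occur. Moreover $f$ is linear in $m$ and $4\pi\sum m_jf_j=\int|dH|^2$, so $K$ must depend on $m$ when $N\ge2$. We do not determine the best $K$.

### Method

For equal masses we glue charge one monopoles near infinity. We balance them against a $b$-dimensional obstruction, in the spirit of Taubes [T1].

We then raise the mass at each end by inserting thin walls, each a lattice of monopoles on a horosphere. This is suggested by Euclidean monopole walls [W] and magnetic bags [Bo, T2, SW]. The non-abelian field of a monopole of mass $\nu$ decays like $e^{-(1+\nu)r}$, while volume grows like $e^{2r}$. For small $\nu$ these fields must therefore be made to cancel, and we give the monopoles alternating phases.

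Both steps rest on one linear estimate, Proposition 12, which is uniform in the number of monopoles.

## 2. Preliminaries and proof of Theorem 3

For $c=(A,\Phi)$ put $\mathcal B(c)=F_A-*d_A\Phi$. For $\zeta=(a,\varphi)$ we have $\mathcal B(c+\zeta)=\mathcal B(c)+D_c\zeta+Q(\zeta,\zeta)$, where
$$D_c\zeta=d_Aa-*(d_A\varphi+[a,\Phi]),\qquad Q(\zeta,\zeta)=\tfrac12[a\wedge a]-*[a,\varphi].$$
For a real function $\chi$,
$$\mathcal B(c+\chi\zeta)=(1-\chi)\mathcal B(c)+\chi\mathcal B(c+\zeta)+d\chi\wedge a-(*d\chi)\varphi-\chi(1-\chi)Q(\zeta,\zeta).\tag{1}$$
We pair 1-forms $\xi$ with 2-forms $e$ by $\int\langle\xi\wedge e\rangle$. The adjoint equation of $D_c$ is then
$$*d_A\xi=[\Phi,\xi],\qquad d_A^*\xi=0.\tag{2}$$
The *vacuum of mass $\nu$* is $(0,\nu T)$. Fix a smooth $\psi:\mathbb R\to[0,1]$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$.

Write $\Delta=d^*d$ on functions. We use the standard facts that $\Delta$ has a bounded inverse $G$ on $L^2(M)$, and that $G$ maps $C_c^\infty(M)$ into $x^2C^\infty(\bar M)$ [MM]. Since $\Delta x^t=t(2-t)x^t+O(x^{t+1})$, the function $x^2+x^{5/2}$ is subharmonic near $\Sigma$. Hence every positive superharmonic function on $M$ is $\gtrsim x^2$.

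**Proof of Theorem 3.** The Bianchi identity gives $d_A^*d_A\Phi=0$, so $|\Phi|$ is subharmonic. Where $\Phi\neq0$,
$$\Delta|\Phi|=-|\Phi||B|^2,\qquad *d|\Phi|=da+B_1\wedge B_2,\qquad |d_A\Phi|^2=\big|d|\Phi|\big|^2+|\Phi|^2|B|^2.\tag{3}$$
The flux of $|\Phi|$ through $\Sigma_j\times\{x\}$ is monotone in $x$, and $B\in L^2$ near $\Sigma$. So this flux tends to $4\pi k_j$ as $x\to0$.

The function $u=H-|\Phi|$ is superharmonic and vanishes at infinity. If $u\equiv0$, then $B=0$, the monopole is reducible, and $k=f$. Otherwise $u>0$, so $u\gtrsim x^2$. The integral $\bar u(x)=\int_{\Sigma_j}u\,d\mathrm{vol}_{h_x}$ satisfies
$$\bar u'=\big(4\pi(k_j-f_j)+o(1)\big)x+O(\bar u),\qquad \bar u(0)=0.$$
Hence $\bar u=(2\pi(k_j-f_j)+o(1))x^2$, and $k_j>f_j$. ∎

## 3. Weights and building blocks

Fix an interval of masses $I=[m_-,m_+]\subset(0,\infty)$, and put $\beta=\min(1,m_-)/10$. An *exponent* is a number $s\in(1,1+\beta)$. We write
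$$\sigma=s-\beta\in(\tfrac9{10},1),\qquad \tau=s+\beta\in\big(1,\min(2,1+m_-)\big).$$
Constants may depend on $M$, $I$ and the exponents.

Let $X$ be either $M$, with a base point $o$, or the upper half-space $\mathbb H^3=\{(x,y):x>0,\ y\in\mathbb R^2\}$, with $o=(1,0)$. Put $\langle z,p\rangle=x(z)+x(p)+|z-p|$, where $|z-p|$ is the distance for $x^2g$. Then
$$e^{d(z,p)}\asymp \frac{\langle z,p\rangle^2}{x(z)x(p)}.$$
On $M$, this follows by comparing $g$ in the collar with the warped products $x^{-2}(dx^2+C^{\pm1}h_0)$. Define
$$w_p(z)=\Big(\frac{x(p)}{x(z)}\Big)^{\beta}e^{-s\,d(z,p)}\asymp\frac{x(p)^\tau x(z)^\sigma}{\langle z,p\rangle^{2s}}.\tag{4}$$
Thus $w_p\lesssim1$, and $w_o\asymp x^\sigma$ on $M$. An *admissible weight* is a convergent sum $W=\sum_iw_{p_i}$.

**Lemma 5.** *We have $\int x^2w_p^2\lesssim x(p)^2$. If $\tilde w$ is defined with an exponent $\tilde s>s$, then $\int\tilde w_q(z)W(q)\,dq\lesssim W(z)$, uniformly over admissible $W$.*

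*Proof.* For $t>2$ we have $\int_{\langle q,p\rangle\le R}x(q)^t\,dq\lesssim R^t$. Summing over dyadic $R\ge x(p)$ gives the first claim, since $\tau>1$.

For the second claim it suffices to show that
$$\int e^{-\tilde s\,d(z,q)}e^{-s\,d(q,p)}\,dq\lesssim e^{-s\,d(z,p)}.$$
Put $L=\langle z,p\rangle$. By dyadic summation, the region $\langle q,p\rangle\ge L/2$ contributes
$$\lesssim x(p)^sL^{-2s}x(z)^{\tilde s}\sum_{R\ge x(z)}R^{s-\tilde s}.$$
On its complement $\langle z,q\rangle\ge L/2$, and the contribution is
$$\lesssim x(z)^{\tilde s}x(p)^sL^{-2\tilde s}\sum_{R\le L}R^{\tilde s-s}.$$
Both are $\lesssim x(z)^sx(p)^sL^{-2s}$. ∎

For sections put $[e](z)=\|e\|_{L^4(B_1(z))}$ and $[\zeta]_1=[\zeta]+[\nabla_A\zeta]$. The Kato and Morrey inequalities give $|\zeta|\lesssim[\zeta]_1$. For a positive function $W$, let $\mathcal X_W$ and $\mathcal Y_W$ be the Banach spaces of pairs $\zeta$ and of 2-forms $e$ with norms
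$$\|\zeta\|_W=\sup\,[\zeta]_1/W,\qquad \|e\|_W=\sup\,[e]/W.$$
All our weights vary by a uniformly bounded factor on unit balls. Also $\|Q(\zeta,\zeta')\|_W\lesssim(\sup W)\|\zeta\|_W\|\zeta'\|_W$.

We work with $W^{1,4}_{\rm loc}$ configurations. A solution of this class is gauge equivalent to a smooth one, by local Coulomb gauges [U] and elliptic regularity.

Call a configuration on $M$ *tame* if, near each $\Sigma_j$, it reduces to a U(1) connection extending smoothly to $\bar M$, with Higgs field $m_jT$ and $m_j\in I$. Then $\mathcal B(c)=O(x^2)$ near $\Sigma$.

**Lemma 6.** *If $c$ is tame, $\zeta\in\mathcal X_{x^\sigma}$ and $\mathcal B(c+\zeta)=0$, then $c+\zeta$ is gauge equivalent to a monopole with the mass and charge of $c$.*

*Proof.* Since $\zeta\to0$ uniformly, only finiteness of the energy needs proof. Write $c+\zeta=(A,\Phi)$ and $\Psi=d_A\Phi$. Then $[\Psi]\lesssim x^\sigma$, so $\Psi\in L^3$ and $x^\beta\Psi\in L^2$.

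From $d_A\Psi=*[\Psi,\Phi]$ we get
$$d\langle\Phi,[\Psi\wedge\Psi]\rangle=\langle\Psi\wedge[\Psi\wedge\Psi]\rangle+2|[\Phi,\Psi]|^2\,d\mathrm{vol}.$$
Moreover $|\langle\Phi,[\Psi\wedge\Psi]\rangle|\le|[\Phi,\Psi]|^2/|\Phi|$.

Integrate the identity against $\chi=\min(1,(x/t)^{2\beta})$ over a fixed collar on which $|\Phi|\ge m_-/2$. There $|d\chi|/|\Phi|\le\frac25\chi$, so the term containing $d\chi$ can be absorbed. Thus $\int\chi|[\Phi,\Psi]|^2$ is bounded as $t\to0$, and $B\in L^2$ on the collar.

By (3), the function $u=|\Phi|-m_j$ has $\Delta u\in L^1$ on the $j$-th end. Test $\Delta u$ against $\operatorname{sgn}(u)(|u|-t)_+$, which vanishes near $\Sigma_j$. This bounds $\int_{|u|>t}|du|^2$ independently of $t>0$. So $du\in L^2$, and $\Psi\in L^2$. ∎

We use the following form of Graves' implicit function theorem.

**Lemma 7.** *Let $D:\mathcal X\to\mathcal Y$ be a bounded map of Banach spaces such that every $e$ has a preimage of norm at most $C_1\|e\|$. Let $Q$ be symmetric and bilinear, of norm at most $C_2$. If $8C_1^2C_2\|e\|\le1$, then $e+D\zeta+Q(\zeta,\zeta)=0$ has a solution with $\|\zeta\|\le2C_1\|e\|$, and $D+2Q(\zeta,\cdot)$ is onto.*

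*Proof.* Start with $\zeta_0=0$ and $D\zeta_1=-e$. Solve $D(\zeta_{n+1}-\zeta_n)=Q(\zeta_{n-1},\zeta_{n-1})-Q(\zeta_n,\zeta_n)$ with the given bound. The increments shrink by a factor of at least 2. The last claim follows from $C_1\|2Q(\zeta,\cdot)\|\le\frac12$. ∎

### Bubbles

Let $(r,\theta,\phi)$ be oriented polar coordinates about $o\in\mathbb H^3$, with $\theta=0$ pointing upwards. Then $1/x=\cosh r-\sinh r\cos\theta$. With $\alpha=1+\nu$, Chakrabarti's charge one monopole $c_\nu$ is
$$\begin{gathered}\Phi=(\alpha\coth\alpha r-\coth r)T,\qquad A=(1-\cos\theta)\,d\phi\;T+B,\\ B_1+iB_2=\frac{\alpha\sinh r}{\sinh\alpha r}\,e^{-i\phi}(d\theta-i\sin\theta\,d\phi).\end{gathered}\tag{5}$$
The singularities at $r=0$ and $\theta=\pi$ are removed by a change of gauge.

For $r\ge1$ we have $w_o\gtrsim e^{-\tau r}+\theta^{2\beta}e^{-\sigma r}$. So there is $\gamma>0$ such that, for $\nu\in I$,
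$$E:=\theta e^{-r}+e^{-\alpha r}+e^{-2r}\lesssim e^{-\gamma r}w_o .\tag{6}$$

Choose a smooth function $p(\theta)$ equal to $0$ for $\theta\le\pi/2$ and to $1-\cos\theta$ for $\theta\ge3\pi/4$. Put $c_\infty=(p\,d\phi\,T,\nu T)$. For large $\rho$ define the *bubble*
$$c_\nu^\rho=c_\nu+\psi(r-\rho+1)(c_\infty-c_\nu).$$
It equals $c_\nu$ for $r\le\rho$. It is the vacuum outside the Euclidean half-ball of radius $e^{\rho+1}$ about the origin, which we call its *support*. Near $x=0$ it has Higgs field $\nu T$ and a U(1) connection which is smooth up to $x=0$ and has total curvature $4\pi$.

Since $|c_\infty-c_\nu|+|\mathcal B(c_\infty)|\lesssim E$ for $r\ge1$, formulas (1), (5) and (6) give, uniformly in $\rho$,
$$|c^\rho_\nu-c_\nu|+|\mathcal B(c_\nu^\rho)|\lesssim e^{-\gamma\rho}w_o,\qquad |d_A\Phi|\lesssim w_o\ \text{ for }c_\nu^\rho.\tag{7}$$
We move bubbles by translations and dilations. These maps preserve the family of weights $w_p$.

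## 4. A uniform linear estimate

If $h_0=e^{2u}|dy|^2$ in isothermal coordinates on $\Sigma$, the coordinates $(e^{-u}x,y)$ identify $g$ with the hyperbolic metric up to an error $O(x)$, together with its covariant derivatives. Fix a finite cover of $\Sigma$ by relatively compact oriented charts of this kind. These charts, composed with translations and dilations, are the *boundary charts*.

Two configurations are *$\eta$-close* on a ball if they differ there by at most $\eta$ pointwise, after a $W^{2,4}$ gauge transformation. To compare a configuration on $M$ with one on $\mathbb H^3$, we use a boundary chart and also require $x\le\eta$ on the ball.

A *model* is a vacuum or a charge one monopole on $\mathbb H^3$, with mass in $I$ and any centre. A configuration is *asymptotically vacuum* if, for all $R$ and $\eta$, it is $\eta$-close to a vacuum model on $B_R(q)$ for all $q$ outside a compact set. This holds for tame configurations, and for $c_\nu$ uniformly in $\nu\in I$.

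Let $V$ be a finite-dimensional space of smooth compactly supported adjoint-valued 2-forms. Call $(c,V)$ *$s$-regular* if
$$L^4(\Omega)\cap(D_c\mathcal X_{w_o}+V)\quad\text{is dense in }L^4(\Omega)$$
for all large balls $\Omega$ about $o$. Here elements of $L^4(\Omega)$ are extended by zero. We omit $V$ when it is zero.

**Lemma 8.** *The vacuum on $\mathbb H^3$ of mass $\nu\in I$ is $s$-regular for every exponent $s$.*

*Proof.* Let $e$ be smooth and compactly supported. We treat its components perpendicular and parallel to $T$ separately.

Identify $T^\perp$ with $\mathbb C$. It suffices to solve $(\mathcal D+i\nu)\zeta=(*e,0)$, where $\mathcal D(a,\varphi)=(*da-d\varphi,-d^*a)$ is self-adjoint. Take $\nu'$ with $\tau-1<\nu'<\nu$. Conjugation by the exponential of a bounded $\nu'$-Lipschitz function changes $\mathcal D$ by an operator of norm at most $\nu'$. Hence $(\mathcal D+i\nu)^{-1}$ is bounded on $e^{-\nu'r}L^2$.

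By interior estimates, the resolvent kernel with one point at $o$ therefore has $L^2$ norm $O(e^{-\nu'r})$ on the unit shell of radius $r\ge1$. The pointwise norm of the kernel depends only on distance, and the shell has volume $\asymp e^{2r}$. So the kernel and its derivatives are $O(e^{-(1+\nu')r})=O(w_o)$.

For the $T$-component we must solve $da-*d\varphi=e$. Solve $\Delta\varphi=*de$ with the Green function of $\mathbb H^3$. Then $\varphi$ and its derivatives are $O(e^{-2r})$. The 2-form $e+*d\varphi$ is closed, and its Euclidean components are $O(\langle z,o\rangle^{-4})$. Its primitive
$$a=-\int_x^\infty\iota_{\partial_x}(e+*d\varphi)\,dx$$
satisfies $|a|+|\nabla a|\lesssim x\langle z,o\rangle^{-3}\lesssim w_o$. ∎

**Lemma 9.** *Suppose $(c,V)$ is $s'$-regular and $s<s'$. Given a ball $\Omega$ and $\eta>0$, there are $R,C$ with the following property. Each $e\in L^4(\Omega)$ admits $\zeta$ and $v\in V$, supported in $B_R(o)$, with*
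$$\|\zeta\|_{W^{1,4}}+\|v\|_{L^4}\le C\|e\|_{L^4},\qquad [e-D_c\zeta-v]\le\eta\|e\|_{L^4}\,w_o .$$

*Proof.* The symbol of $D_c$ is surjective. So there is a properly supported $\Pi:L^4\to W^{1,4}$ for which $1-D_c\Pi$ is compact from $L^4(\Omega)$ to $L^4(\Omega')$, where $\Omega'$ is a larger ball. The image of the unit ball is approximated, to any given accuracy, by finitely many elements $D_c\zeta_i+v_i$. Each $\zeta_i$ is bounded by a multiple of the weight with exponent $s'$, which is $o(w_o)$ at infinity. Cutting off these finitely many $\zeta_i$ at a large radius gives the claim. ∎

### Patching local solutions

Fix exponents $s<\tilde s$ and a maximal $\frac12$-separated set $\mathcal N\subset X$. By Lemma 5 there is $\eta_0>0$ such that
$$\eta_0\sum_{q\in\mathcal N}\tilde w_q(z)W(q)\le \tfrac18W(z)\quad\text{for all admissible }W.$$
Call $q$ *$(R,C)$-good* for $c$ if every $e\in L^4(B_1(q))$ admits $\zeta$ and $v\in V$, supported in $B_R(q)$, with
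$$\|\zeta\|_{W^{1,4}}+\|v\|_{L^4}\le C\|e\|_{L^4},\qquad [e-D_c\zeta-v]\le\eta_0\|e\|_{L^4}\,\tilde w_q .$$

Let $e\in\mathcal Y_W$, and suppose that every point within distance 1 of its support is $(R,C)$-good. Split $e$ by a measurable partition subordinate to the balls $B_1(q)$, $q\in\mathcal N$, and add the local solutions. We obtain $\zeta$ and $v$, supported within distance $R+1$ of the support of $e$, with
$$\|\zeta\|_W+\|v\|_W\le C'\|e\|_W,\qquad\|e-D_c\zeta-v\|_W\le\tfrac18\|e\|_W .\tag{8}$$
Here $C'$ is independent of $W$.

The conclusion of Lemma 9 involves only a fixed ball. It therefore persists, with a fixed multiple of $\eta$, under sufficiently small $C^0$ changes of the configuration and $C^1$ changes of the metric. In particular its constants can be taken uniform over masses in the compact interval $I$. Applying Lemma 9 with exponent $\tilde s$ to the vacuum, we get:

**(G)** *There are $R_0,C_0,\eta_1>0$ such that $q$ is $(R_0,C_0)$-good, with $v=0$, whenever $c$ is $\eta_1$-close to a vacuum model on $B_{R_0+1}(q)$.*

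**Lemma 10.** *Let $c$ be $c_\nu$ on $\mathbb H^3$, or the vacuum on $M$, with mass in $I$. If $(c,V)$ is not $s$-regular, then (2) has a nonzero solution $\xi$ which annihilates $V$ and satisfies $|\xi(q)|\lesssim w_q(o)$. In particular $\xi\in L^2$.*

*Proof.* Take a large ball $\Omega$, containing the supports of $V$, for which density fails. Let $\lambda\ne0$ be a functional on $L^4(\Omega)$ annihilating $L^4(\Omega)\cap(D_c\mathcal X_{w_o}+V)$.

By (G) we may apply (8) repeatedly to the part of a source lying outside $\Omega$. Thus every $e\in\mathcal Y_W$ can be written as
$$e=D_c\zeta+e',\qquad e'\in L^4(\Omega),\qquad\|\zeta\|_W+\|e'\|_W\lesssim\|e\|_W .$$
The spaces $\mathcal X_{w_q}$ all coincide as sets, as do the spaces $\mathcal Y_{w_q}$. So $\lambda(e):=\lambda(e')$ is a well-defined linear extension of $\lambda$ to $\mathcal Y_{w_o}$, and it annihilates $D_c\mathcal X_{w_o}+V$.

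For $e$ supported in $B_1(q)$, the choice $W=w_q$ gives $|\lambda(e)|\lesssim w_q(o)\|e\|_{L^4}$. So on compactly supported sources, $\lambda$ is represented by a weak solution $\xi$ of (2). Interior elliptic estimates give the pointwise bound. It is square integrable by (4), since $1<\tau<2s$. ∎

**Lemma 11.** *For every $\nu>0$, equation (2) for $c_\nu$ has no nonzero $L^2$ solution. Hence $c_\nu$ is $s$-regular for all $\nu\in I$ and all exponents $s$.*

*Proof.* Use the usual spherically symmetric gauge. There $A$ has no $dr$ component, and it restricts on each sphere to $1-\alpha\sinh r/\sinh\alpha r$ times a fixed smooth 1-form on $S^2$.

The group SO(3) acts unitarily on the space of $L^2$ solutions. So it suffices to treat a solution $\xi=\xi_r\,dr+\xi_S$ lying in a finite-dimensional subrepresentation. Then $\xi_S(r)$ stays in a fixed finite-dimensional space of forms on the unit sphere. The equation $d_A^*\xi=0$ therefore gives
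$$\|\partial_r(\sinh^2r\;\xi_r)\|_{L^2(S^2)}\lesssim\|\xi_S\|_{L^2(S^2)}.$$
The right side is in $L^2(dr)$. Hence $U(r):=\sinh^2r\int_{S^2}|\xi_r|$ is $O(\sqrt r)$.

Apply $*d_A$ to the first equation in (2) and use the Weitzenböck formula. The terms containing $F_A$ and $d_A\Phi$ cancel, by the Bogomolny equation. Since $\mathrm{Ric}=-2g$, what remains is
$$\nabla_A^*\nabla_A\xi=2\xi+[\Phi,[\Phi,\xi]].$$
Put $u=\xi(\nabla\cosh r)=\sinh r\;\xi_r$. Since $\operatorname{Hess}\cosh r=(\cosh r)g$ and $d_A^*\xi=0$, we get
$$\nabla_A^*\nabla_Au=u+[\Phi,[\Phi,u]].$$
Kato's inequality gives $\Delta|u|\le|u|$. After averaging over spheres, this says that $U$ is convex. As $U\ge0$, $U(0)=0$ and $U=o(r)$, we conclude that $\xi_r=0$.

Now (2) says that $\xi_S(r)$ is closed and coclosed for the restricted connection on each sphere. For small $r$ that connection has small curvature on the unit sphere, so Bochner's formula gives $\xi_S(r)=0$. The remaining part of (2) is a linear ordinary differential equation in $r$ for $\xi_S$. Hence $\xi=0$. ∎

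When $X=M$, fix a *core*: an asymptotically vacuum configuration $c_0$, and a space $V$ such that $(c_0,V)$ is $s'$-regular for some exponent $s'>s$. When $X=\mathbb H^3$, take $V=0$ and no core. Call $c$ *$\eta$-sparse* if on every ball of radius $1/\eta$ it is $\eta$-close to a model or to $c_0$.

**Proposition 12.** *There are $\eta,R,C'>0$ with the following property. For every $\eta$-sparse $c$, every admissible $W$ and every $e\in\mathcal Y_W$, there are $\zeta$ and $v\in V$ satisfying (8) and supported within distance $R$ of the support of $e$. Consequently $e=D_c\zeta+v$ has an exact solution with $\|\zeta\|_W+\|v\|_W\le2C'\|e\|_W$.*

*Proof.* Choose $\tilde s>s$, with $\tilde s<s'$ if there is a core. Choose $R_1$ so that $c_0$ and the charge one models are $\eta_1/2$-close to a vacuum on $B_{R_0+2}(q)$ whenever $q$ is farther than $R_1$ from $o$, respectively from the centre.

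For small $\eta$, every point $q$ is then of one of three kinds. Either (G) applies at $q$; or $c$ is close on $B_{1/\eta}(q)$ to a charge one model centred within $R_1$ of $q$; or $c$ is close there to $c_0$, and $d(q,o)\le R_1$.

In the last two cases, $\tilde w_q$ is comparable to the weight at the centre, or at $o$, with a constant depending only on $R_1$. Apply Lemma 9 with exponent $\tilde s$, a ball of radius $R_1+2$ and a sufficiently small tolerance. For the models this is allowed by Lemma 11. After decreasing $\eta$, every point is good with uniform constants. This gives (8), and iteration gives the exact solution. ∎

## 5. Equal masses

Let $\mathcal H$ be the space of closed and coclosed real 1-forms on $M$ which are $O(x^\tau)$. Since $\tau>1$, integration from the boundary gives $\omega=du$ near $\Sigma$, with $u$ harmonic and $u=O(x^\tau)$. Let $\chi$ be a cutoff supported in the collar and equal to 1 near $\Sigma$. The maximum principle gives $\chi u=G\Delta(\chi u)$, so $u\in x^2C^\infty(\bar M)$. In particular $\mathcal H$ does not depend on $\tau$.

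The map $\omega\mapsto[\omega-d(\chi u)]\in H^1_c(M)$ is injective, by the maximum principle. It is onto, because a compactly supported closed form $\omega'$ yields $\omega'-dGd^*\omega'\in\mathcal H$. So $\dim\mathcal H=b$.

Define $\Theta:\Sigma\to\mathcal H^*$ by $\Theta(y)(\omega)=(x^{-2}u)(0,y)$.

**Lemma 13.** *There are distinct points $y_1,\dots,y_{b+1}\in\Sigma$ such that the vectors $\Theta(y_i)$ span $\mathcal H^*$ and satisfy a linear relation with positive coefficients.*

*Proof.* If $b=0$, any point will do. Let $b>0$.

We first show that $\Theta(\cdot)(\omega)$ cannot vanish on a nonempty open set $O$ unless $\omega=0$ (compare [M]). If it vanishes on $O$, the Taylor recursion for $\Delta u=0$ shows that $u$ vanishes to infinite order along $O$. Applying $G$ to a nonnegative bump function gives a function $x^2p$, harmonic near $\Sigma$, with $p$ smooth and positive on $\bar M$. The quotient $u_1=u/(x^2p)$ is smooth up to $\Sigma$, and solves
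$$\operatorname{div}(x^3p^2\nabla u_1)=0\quad\text{for the metric }dx^2+h_x .$$
Regard $x$ as the radial coordinate of $\mathbb R^4$. Then $u_1$ is a Lipschitz weak solution, near $\{0\}\times\Sigma\subset\mathbb R^4\times\Sigma$, of an elliptic equation in divergence form with Lipschitz coefficients. Such a solution vanishes near any point at which it vanishes to infinite order [GL]. So $\omega$ vanishes on an open set, and hence everywhere.

By Stokes' theorem, $\int_\Sigma\Theta\,d\mathrm{vol}_{h_0}=0$. So no nonzero linear functional is nonnegative on $\Theta(\Sigma)$. Hence $0$ is interior to the convex hull of finitely many $\Theta(y_i)$.

The preimage under $\Theta$ of a proper subspace is nowhere dense. We may thus perturb the $y_i$ so that any $b$ of the vectors $\Theta(y_i)$ are independent. Carathéodory's theorem gives a nontrivial nonnegative relation among at most $b+1$ of them. By independence, exactly $b+1$ coefficients are positive. ∎

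Let $k_j^0$ be the number of these points on $\Sigma_j$.

**Proposition 14.** *Let $\mu\in I$, let $s$ be an exponent, and let $k_j\ge k^0_j$ for all $j$. There is an irreducible $s$-regular monopole of mass $(\mu,\dots,\mu)$ and charge $k$. It differs from a tame configuration by an element of $\mathcal X_{x^\sigma}$, and $[\Phi,d_A\Phi]\not\equiv0$.*

*Proof.* **The core.** Take $c_0=(0,\mu T)$. The $T^\perp$-component of an $L^2$ solution of (2) satisfies $*d\xi=i\mu\xi$, so it vanishes by self-adjointness. The solutions in Lemma 10 therefore lie in $\mathcal H\otimes T$.

Put $V=\{\chi_0*\omega\;T:\omega\in\mathcal H\}$, where $\chi_0\ge0$ is a compactly supported cutoff equal to 1 on a large ball. Then $V$ pairs nondegenerately with $\mathcal H\otimes T$. By Lemma 10, $(c_0,V)$ is regular for all exponents.

**The approximate solution.** Add further distinct points $y_i$ until $k_j$ of them lie on $\Sigma_j$. By Lemma 13 there are $\lambda_i>0$ with
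$$\sum_i\lambda_i^2\,\Theta(y_i)=0.\tag{9}$$
Take a boundary chart centred at $y_i$ with conformal factor 1 at $y_i$. In it, insert the bubble $c_\mu^\rho$ dilated by $\varepsilon\lambda_i$, and call its centre $p_i$. The result $c=(A,\Phi)$ is tame, of charge $k$. Put $W=\sum_iw_{p_i}$.

We take $\rho$ large and then $\varepsilon$ small. Write $o(1)$ for quantities that can be made arbitrarily small in this way. The constants below are independent of $\rho$ and $\varepsilon$. By (7), $c$ is sparse enough for Proposition 12, and
$$\|\mathcal B(c)\|_W=o(1),\qquad|d_A\Phi|\lesssim W\lesssim1.$$

Define $\Lambda:\mathcal Y_W\to\mathcal H^*$ by
$$(\Lambda e)(\omega)=\varepsilon^{-2}\int\omega\wedge\langle\Phi,e\rangle .$$
It restricts to an isomorphism on $V$. Since $\omega$ is closed, coclosed and $O(x^2)$, integration by parts gives
$$\int\omega\wedge\langle\Phi,D_c\zeta\rangle=\int\omega\wedge\big(\langle\varphi,*d_A\Phi\rangle-\langle d_A\Phi\wedge a\rangle\big).\tag{10}$$
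Lemma 5 gives $\int x^2W^2\lesssim\varepsilon^2$. Hence
$$|\Lambda D_c\zeta|\lesssim\|\zeta\|_W,\qquad|\Lambda Q(\zeta,\zeta')|\lesssim\|\zeta\|_W\|\zeta'\|_W.\tag{11}$$

After undoing the dilation at $y_i$, we have
$$\varepsilon^{-2}\omega=\lambda_i^2\,\Theta(y_i)(\omega)\,d(x^2)+O_\rho(\varepsilon x^2)\tag{12}$$
on the support of the bubble. All the bubbles are copies of one configuration. So as $\varepsilon\to0$, $\Lambda\mathcal B(c)$ tends to a multiple of the left side of (9). Thus $\Lambda\mathcal B(c)=o(1)$.

**The dilation mode.** The dilation field of $\mathbb H^3$ is
$$Z=x\partial_x+y\cdot\partial_y=\cos\theta\,\partial_r-\coth r\sin\theta\,\partial_\theta .$$
In this paragraph $(A,\Phi)$ denotes $c_\nu$. Put $\xi_0=\psi(r)\iota_ZB$ and
$$\zeta^0=(a,\varphi)=\big(\iota_ZF_A+d_A\xi_0,\ \iota_Zd_A\Phi+[\Phi,\xi_0]\big).$$
The equation is invariant under isometries and gauge transformations, so $D_{c_\nu}\zeta^0=0$. For $r\ge2$, $\zeta^0$ is the ordinary Lie derivative of (5) along $Z$. Hence $[\zeta^0]_1\lesssim e^{-\gamma r}w_o$, by (6). Direct computation gives
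$$\langle\varphi,F_A\rangle-\langle d_A\Phi\wedge a\rangle=|d_A\Phi|^2\,\iota_Z\,d\mathrm{vol}+d\langle d_A\Phi,\xi_0\rangle .$$
The form $d(x^2)\wedge\langle d_A\Phi,\xi_0\rangle$ is $O(x\langle z,o\rangle w_o^2)$, which is integrable by (4). So the exact term contributes nothing to the following integral:
$$\int d(x^2)\wedge\big(\langle\varphi,F_A\rangle-\langle d_A\Phi\wedge a\rangle\big)=2\int x^2|d_A\Phi|^2=:J>0 .$$

Let $\zeta_i$ be $(1-\psi(r-\rho+2))\zeta^0$, transplanted to $p_i$. By the preceding estimates, (10) and (12),
$$\|\zeta_i\|_W\lesssim1,\qquad\|D_c\zeta_i\|_W=o(1),\qquad\Lambda D_c\zeta_i=J\lambda_i^2\,\Theta(y_i)+o(1).$$

**Surjectivity.** By Proposition 12, $D_c\zeta_i=D_c\zeta_i'+v_i$ with $v_i\in V$ and $\|\zeta_i'\|_W=o(1)$. By (11), $\Lambda v_i=J\lambda_i^2\Theta(y_i)+o(1)$. These vectors span $\mathcal H^*$ with uniform bounds.

Given $e\in\mathcal Y_W$, write $e=D_c\zeta+v$ by Proposition 12. Then
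$$|\Lambda v|\lesssim\|e\|_*:=\|e\|_W+|\Lambda e| .$$
So $v=\sum t_iv_i$ with $|t_i|\lesssim\|e\|_*$. Thus $\zeta+\sum t_i(\zeta_i-\zeta_i')$ is a preimage of $e$ under $D_c$, of norm $\lesssim\|e\|_*$.

Apply Lemma 7 with the norm $\|\cdot\|_*$ on the target. By (11), $Q$ is uniformly bounded, and $\|\mathcal B(c)\|_*=o(1)$. We get a solution $c+\zeta$ with $\|\zeta\|_W=o(1)$ and with surjective linearization.

For fixed $\varepsilon$ we have $W\asymp x^\sigma$. So the solution is $s$-regular, and Lemma 6 applies. On $B_1(p_1)$ it is $W^{1,4}$-close to $c_\mu$. Hence $[\Phi,d_A\Phi]\not\equiv0$, and it is irreducible. ∎

By Theorem 3, it follows that $k_j^0\ge1$ for every $j$.

## 6. A wall that changes the mass

For small $\ell$, let $c^{\rm lat}$ be the configuration on $\mathbb H^3$ with a bubble $c_\nu^\rho$ centred at each point $(\ell,n)$, $n\in\mathbb Z^2$, and equal to the vacuum elsewhere. The bubble at $n$ is rotated by the constant gauge transformation $\exp(\pi(n_1+n_2)T)$. Translations combined with these gauge transformations give an action of $\mathbb Z^2$ preserving $c^{\rm lat}$.

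**Proposition 15.** *Fix an exponent $s$. For every small $\kappa>0$ there are $\rho,\ell,\delta_0>0$, with $e^{-\gamma\rho}\le\kappa$ and $\ell e^{\rho+1}\le\kappa$, such that the following holds. For each $\nu\in I$ there is a solution of the Bogomolny equation of the form*
$$c^{\rm lat}-(0,\delta\psi(x)T)+\zeta,\qquad\delta=\delta(\nu)\in[\delta_0,\kappa].$$
*It satisfies $[\zeta]_1\le\kappa$ everywhere, $[\zeta]_1=O(x^\sigma)$ as $x\to0$, and*
$$|\zeta|\le\kappa\min(x^\sigma,x^{-2})\quad\text{wherever }x\ge1\text{ or }\operatorname{dist}(y,\mathbb Z^2)\ge\tfrac14.\tag{13}$$

So $|\Phi|$ tends to $\nu$ as $x\to0$, and to $\nu-\delta$ as $x\to\infty$.

*Proof.* Put $W=\sum_nw_{(\ell,n)}$. By (4):

* $W\asymp\ell^\tau x^{2-\tau}$ for $x\ge1$;
* $W\lesssim1$ for $x\le1$, and $W=O_\ell(x^\sigma)$ there;
* $W\lesssim\ell^\tau x^\sigma$ if $x\le1$ and $\operatorname{dist}(y,\mathbb Z^2)\ge\frac14$.

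For $\rho$ large and then $\ell$ small, Proposition 12 applies to $c^{\rm lat}$. Let $R$ be its constant. Let $L_1$ be a large number, independent of $\rho$ and $\ell$, and put
$$L=L_1e^{R+1},\qquad U=W\min\big(1,(L/x)^{4-\tau}\big).$$
Then $U\le C(L)$, and $U\asymp_L\ell^\tau x^{-2}$ for $x\ge1$.

Let $\mathcal Y$ be the $\mathbb Z^2$-invariant part of $\mathcal Y_U$. Let $\mathcal X$ consist of the sections $\zeta-(0,\delta\psi(x)T)$, where $\zeta\in\mathcal X_U$ is invariant and $\delta\in\mathbb R$, with norm $\|\zeta\|_U+\ell^{-\tau}|\delta|$. The maps $D=D_{c^{\rm lat}}$ and $Q$ are bounded on these spaces, uniformly in $\rho$ and $\ell$. For $Q$, note that there is no term quadratic in $\delta$.

**Uniform surjectivity.** Let $e\in\mathcal Y$ have norm 1. Write $e=e_1+e_2+e_3$, where $e_1=e\,1_{x\le L_1}$ and $e_2$ is the horizontal average of $e\,1_{x>L_1}$ over $\mathbb R^2/(2\mathbb Z)^2$. The norms of the three terms are bounded independently of $L_1$.

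For $e_1$, use (8) with weight $W$. The approximate solution and its error have local norms supported in $x\le L$, where $U=W$. So the error has $U$-norm at most $\frac18$.

For $e_3$, use a smooth partition of unity $\chi_q$ by unit balls, with uniformly bounded derivatives. Fix a local parametrix for the vacuum operator whose remainder has a smooth kernel. Move it to $q$ by translation and dilation, and apply it to $\chi_qe_3$. In the rescaled coordinates, $e_3$ has mean zero on horizontal squares of side $2/x(q)$. On each square, subtract from the product of the kernel and $\chi_q$ its value at the centre. This bounds the remainder by $CU(q)/x(q)$. The total error has $U$-norm $O(L_1^{-1})$.

For $e_2$, invariance says that the $T^\perp$-component of $e$ changes sign under unit translations. Its average is therefore zero. Hence
$$e_2=\big(p(x)\,dy_1\wedge dy_2+dx\wedge q(x)\big)T,$$
where $q(x)$ is a horizontal 1-form. Define $\varphi(x)$ by $-*d\varphi=p\,dy_1\wedge dy_2$, with $\varphi=0$ for $x\le L_1$. Put $a=-\int_x^\infty q\,dx$.

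Then $|\varphi(\infty)|\lesssim_L\ell^\tau$, and $\varphi-\varphi(\infty)\psi(x)$ is bounded in $\mathcal X_U$. For $x\ge1$,
$$|a|\lesssim x\int_{\max(x,L_1)}^\infty U(t)\,t^{-2}\,dt ,$$
where $U(t)$ is the supremum of $U$ at height $t$. So $\psi(x)a$ is also bounded in $\mathcal X_U$. The pair $(\psi(x)a,\varphi)T$ solves $D\zeta=e_2$ up to the error $d\psi\wedge aT$. This error is supported in $1\le x\le2$, where it is $O(\ell^\tau L_1^{1-\tau})$. Its $U$-norm is $O(L_1^{1-\tau})$.

Fix $L_1$ so that the three errors total at most $\frac12$. Average the approximate solution over large squares in $\mathbb Z^2$ and take a weak limit in $W^{1,4}_{\rm loc}$. This makes it invariant and preserves all the bounds. Iteration shows that $D:\mathcal X\to\mathcal Y$ is onto, with a constant independent of $\rho$, $\ell$ and $\nu$.

By (7), $\|\mathcal B(c^{\rm lat})\|_U\lesssim e^{-\gamma\rho}$. Lemma 7 gives a solution whose correction has $\mathcal X$-norm $O(e^{-\gamma\rho})$. For large $\rho$, this gives $|\delta|\le\kappa$ and all the stated bounds on $\zeta$.

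**The lower bound on $\delta$.** For the solution, put $u(x)=\int_{[0,1]^2}|\Phi|^2\,dy$. From $\Delta|\Phi|^2=-2|d_A\Phi|^2$ we get
$$(u'/x)'=2x^{-3}\int_{[0,1]^2}|d_A\Phi|^2\,dy .$$
Since $u$ is bounded, the monotone function $u'/x$ tends to $0$ as $x\to\infty$. So $-u'(x)/x$ is twice the integral of $|d_A\Phi|^2$ over the part of one period cell above height $x$.

On $B_1((\ell,0))$ the solution is $W^{1,4}$-close to a charge one monopole. Hence $-u'(x)/x\gtrsim1$ for $x\le\ell/e$. It follows that
$$\nu^2-(\nu-\delta)^2=u(0)-u(\infty)\gtrsim\ell^2 .$$
So $\delta\ge\delta_0>0$, uniformly for $\nu\in I$. ∎

## 7. Proofs of Theorems 1 and 2

Let $\mu=\min_jm_j$ and $I=[\mu/2,\,2\max_jm_j]$. Fix exponents $s<s'$, and put $\sigma'=s'-\beta$. Let $c_0$ be the monopole of Proposition 14 with mass $(\mu,\dots,\mu)$, charge $k^0$ and exponent $s'$. We use it as the core, with $V=0$.

All weights below have exponent $s$. The walls are those of Proposition 15 with exponent $s'$. Fix a smooth triangulation of $\Sigma$, with 1-skeleton $\Gamma$, such that each closed triangle lies in a boundary chart.

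Let $\kappa>0$ be small. We construct a tame configuration $c$ of mass $m$ and an admissible weight $W$ such that
$$c\text{ is }\eta\text{-sparse},\qquad\sup W\le C,\qquad\|\mathcal B(c)\|_W\le C\kappa .\tag{14}$$
Here $\eta$ comes from Proposition 12, and $C$ is independent of $\kappa$ and of the number of walls and bubbles used.

### Step 1: preparing the core

For each $j$, start from $m_j$ and apply the map $\nu\mapsto\nu-\delta(\nu)$ until the value is at most $\mu$. As $\delta_0\le\delta\le\kappa$, this stops after finitely many steps, at a value $\mu_j$ with $|\mu_j-\mu|\le\kappa$.

Write $c_0=c^{\rm t}+\zeta_0$, with $c^{\rm t}$ tame and $[\zeta_0]_1\lesssim x^{\sigma'}$. Replace $\zeta_0$ by $\psi(x/x_1)\zeta_0$. By (1), the error is $O(x^{\sigma'})$ and is supported in $x\le2x_1$. For small $x_1$ it is at most $\kappa x^\sigma$.

Next multiply the Higgs field by $1+\sum_j(\mu_j/\mu-1)\chi_j$, where $\chi_j$ is a fixed cutoff supported in the $j$-th end and equal to 1 near $\Sigma_j$. The result is tame, with masses $\mu_j$ and charge $k^0$. It is $C\kappa$-close to $c_0$, and its error satisfies $[\mathcal B]\le C\kappa w_o$.

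### Step 2: insertion into a tame end

Let $c$ be tame, and let $P$ be a triangle of the triangulation. Over a thin box $P\times(0,x_2)$, write the connection of $c$ as $aT$, with $a$ smooth up to the boundary.

Let $c'=(A',\Phi')$ be a configuration on the box. Assume that near the top and the sides, $A'=0$ and $\Phi'=|\Phi'|T$ with $|\Phi'|\ge m_-$. Fix a smooth equivariant map $\mathbf n:\mathfrak{su}(2)\to\mathfrak{su}(2)$ with $\mathbf n(\Phi)=\Phi/|\Phi|$ for $|\Phi|\ge m_-/2$. To *insert* $c'$ means to replace $c$ on the box by
$$\big(A'+a\,\mathbf n(\Phi'),\ \Phi'\big).$$
The connections match near the top and the sides. The Higgs fields will match in both applications below.

Both $|a|$ and the error in the metric are $O(x)$. So the new error is
$$\mathcal B_{\rm hyp}(c')+O\big(x(1+|d_{A'}\Phi'|)\big),\tag{15}$$
where $\mathcal B_{\rm hyp}$ uses the hyperbolic metric of the chart. The constant in (15) may depend on $c$.

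### Step 3: adding a wall

Suppose that $c$ has mass $\nu-\delta(\nu)$ at $\Sigma_j$. We change this mass to $\nu$. In the chart of each triangle $P\subset\Sigma_j$, dilate the wall by a small $\varepsilon$. Write the dilated wall as
$$c^{\rm lat}-(0,\delta\psi(x/\varepsilon)T)+\tilde\zeta,$$
where $x$ is now the global defining function. This function is comparable to the height in the chart, and $\delta\le\kappa$. So $\tilde\zeta$ satisfies the dilated bounds of Proposition 15, up to a fixed factor.

Let $S=\{n\in\mathbb Z^2:\varepsilon(n+[-2,2]^2)\subset P\}$. Let $c^S$ be $c^{\rm lat}$ with only the bubbles indexed by $S$ retained.

Choose a smooth $\chi_*\ge0$, supported in $[-\frac23,\frac23]^2$, whose $\mathbb Z^2$-translates sum to 1. Put $\chi_P(y)=\sum_{n\in S}\chi_*(y/\varepsilon-n)$. Within distance $\varepsilon/3$ of $\varepsilon n$, this function is 1 if $n\in S$ and 0 otherwise. It equals 1 on $P$ outside a $C\varepsilon$-neighbourhood of $\partial P$. For $x_*\ll\varepsilon\ell e^{-\rho}$, insert
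$$c'=c^S-(0,\delta\psi(x/\varepsilon)T)+\chi_P(y)\,\psi(x/x_*)\big(1-\psi(x/\sqrt\varepsilon)\big)\tilde\zeta .$$

Near the sides of each box, $c'=(0,(\nu-\delta\psi(x/\varepsilon))T)$, so adjacent boxes match. For $x\ge2\sqrt\varepsilon$ nothing has changed. The new configuration is tame, with mass $\nu$ at $\Sigma_j$, and $k_j$ has increased by the number of bubbles retained.

We estimate the error by (1) and (15). Since $[d_{A'}\Phi']$ is bounded, the last term of (15) is $o(1)x^\sigma$ as $\varepsilon\to0$. The term $\mathcal B_{\rm hyp}(c')$ vanishes wherever all three cutoffs are locally 1. The remaining contributions are as follows.

* The upper cutoff contributes $O((\varepsilon/x)^2)=O(x^2)$ on $x\asymp\sqrt\varepsilon$. This is $o(1)x^\sigma$.
* The lower cutoff contributes $O_\varepsilon(x^{\sigma'})$ on $x\le2x_*$. This is $o(1)x^\sigma$ as $x_*\to0$.
* Where $\chi_P<1$, the configuration $c^S$ is the vacuum. Put $t=x/\varepsilon$. We have $|d\chi_P|\lesssim t$ and $\delta\le\kappa$. By (13), the contribution is at most $C\kappa\min(t^\sigma,t^{-1})$. It is supported where $\operatorname{dist}(y,\Gamma)\le C\varepsilon$.

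To control the last contribution, put $W_\varepsilon=\sum_qw_q$. Here $q$ runs over the points at height $\varepsilon$ above a maximal $\varepsilon$-separated subset of $\Gamma\cap\Sigma_j$. Because $\Gamma$ is one-dimensional, (4) gives
$$W_\varepsilon\lesssim t^\sigma(1+t)^{1-2s}\asymp\min(t^\sigma,t^{1-\tau})\quad\text{on }M.\tag{16}$$
The reverse inequality holds in the $j$-th end where $\operatorname{dist}(y,\Gamma)\le C\varepsilon$ and $x\le2\sqrt\varepsilon$. As $\tau<2$, the last contribution is at most $C\kappa W_\varepsilon$.

Thus adding a wall increases $[\mathcal B]$ by at most $C\kappa W_\varepsilon+o(1)w_o$.

### Step 4: adding one unit of charge

Insert a single bubble, with $e^{-\gamma\rho}\le\kappa$ and with the mass of the end. Centre it at a point $p$ of small height $\varepsilon$ above an interior point of a triangle.

The result is tame, the masses are unchanged, and the charge of that end increases by 1. By (7) and (15), $[\mathcal B]$ increases by at most $C\kappa w_p+o(1)w_o$. The weight $w_p$ also satisfies the upper bound (16).

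### Step 5: conclusion

Starting from Step 1, use Step 3 to run through each of the finite sequences of masses in reverse order. We reach a tame configuration of mass $m$ and some charge $k^1$. Given $k$ with $k_j\ge k_j^1$ for all $j$, use Step 4 to reach charge $k$.

At each operation, take $\varepsilon$ at most half the preceding value. Take $\varepsilon$ and $x_*$ so small that the $n$-th coefficient $o(1)$ is at most $2^{-n}\kappa$. Let $W$ be the sum of $w_o$ and all the weights $W_\varepsilon$ and $w_p$ introduced. By (16) and the geometric decrease of the scales, $\sup W\le C$. By construction, $\|\mathcal B(c)\|_W\le C\kappa$.

We check sparseness by induction. It holds after Step 1 if $\kappa$ is small. A ball of radius $1/\eta$ that misses the newly modified region is unaffected.

If the ball meets that region and $\varepsilon$ is small, it lies in one chart, inside the tame region of the previous configuration, and $x\le\eta$ on it. The supports of distinct new bubbles are at distance at least $\log(1/\kappa)-C$. So for small $\kappa$ the ball meets at most one of them. On the ball, the new configuration is within $C\kappa+o(1)$ of a single bubble or a vacuum. By (7) it is $\eta$-close to a model. This proves (14).

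Fix $\kappa$ small in terms of the constants in (14) and Proposition 12. These depend on $M$, $I$, the exponents and $c_0$, but not on $k$. Lemma 7 gives a solution $c+\zeta$ with $\|\zeta\|_W\le C\kappa$.

The weight $W$ is a finite sum, so $W\asymp x^\sigma$. By Lemma 6, the solution is a monopole of mass $m$ and charge $k$. It is $W^{1,4}$-close to $c_0$ on a fixed ball where $[\Phi,d_A\Phi]\not\equiv0$, so it is irreducible. This proves Theorem 1, with $K=\max_jk_j^1$.

For Theorem 2, fix $\mu>0$, take $I=[\mu/2,2\mu]$, and let $\kappa(\mu)$ be the constant just chosen. If $|m_j-\mu|<\kappa(\mu)$ for all $j$, take $\mu_j=m_j$ in Step 1 and insert no walls. Then $k^1=k^0$. The union over $\mu$ of these open cubes is the required neighbourhood $\mathcal U$. ∎

## References

[A] M. F. Atiyah, *Magnetic monopoles in hyperbolic spaces*, in Vector Bundles on Algebraic Varieties (Bombay, 1984), Tata Institute, 1–33.

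[Bo] S. Bolognesi, *Multi-monopoles and magnetic bags*, arXiv:hep-th/0512133.

[Br] P. J. Braam, *Magnetic monopoles on three-manifolds*, J. Differential Geom. 30 (1989), 425–464.

[C] A. Chakrabarti, *Spherically and axially symmetric SU(n) instanton chains with monopole limits*, Nucl. Phys. B 248 (1984), 209–252.

[F] A. Floer, *Monopoles on asymptotically flat manifolds*, The Floer Memorial Volume, Birkhäuser (1995), 3–42.

[GL] N. Garofalo and F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986), 245–268.

[JN] S. Jarvis and P. Norbury, *Compactification of hyperbolic monopoles*, Nonlinearity 10 (1997), 1073–1092.

[M] R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.

[MM] R. Mazzeo and R. Melrose, *Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature*, J. Funct. Anal. 75 (1987), 260–310.

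[MS] M. Murray and M. Singer, *Spectral curves of non-integral hyperbolic monopoles*, Nonlinearity 9 (1996), 973–997.

[O] G. Oliveira, *Monopoles on AC 3-manifolds*, arXiv:1412.2252.

[SS] L. M. Sibner and R. J. Sibner, *Hyperbolic multi-monopoles with arbitrary mass*, arXiv preprint, October 2012.

[SW] W. Sun and W. Wang, *Bolognesi's conjecture for nonnegative-charge iterated magnetic bags*, arXiv:2611.34557.

[T1] C. H. Taubes, *Self-dual connections on 4-manifolds with indefinite intersection matrix*, J. Differential Geom. 19 (1984), 517–560.

[T2] C. H. Taubes, *Magnetic bag like solutions to the SU(2) monopole equations on $\mathbb R^3$*, arXiv:1302.5314.

[U] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982), 31–42.

[W] R. S. Ward, *A monopole wall*, arXiv:hep-th/0612047.

[WK] W. Wang and R. Kimura, *Bogomolny monopoles on asymptotically cylindrical 3-manifolds*, arXiv:2608.17881.
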